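# Non perturbative renormalization of surface growth in high dimensions without the two-layer approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real space renormalization group (RG) of Castellano, Marsili and Pietronero extracts the KPZ roughness exponent $\alpha$ from the stationary widths of two small cells. Its prediction that there is no upper critical dimension has rested on Monte Carlo data for $d\le 9$ and on a two-layer mean field approximation, which gives the lower estimate $1/[3(\ln2)^2d]$. We analyze the scheme without approximating the cell dynamics. For cells of linear size 2 and 4, we prove that a finite fixed point exists in every dimension and that every such fixed point has $\alpha\ge(1-o(1))/[(\ln 2)^2d]$, three times the earlier estimate. For $d\ge3$ a finite fixed point exists for every cell size. These are theorems about the RG scheme, not about the KPZ equation itself.

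&nbsp;

Whether a driven interface remains rough on a substrate of large dimension is a long-standing question in kinetic roughening [1]. It is usually posed for the Kardar-Parisi-Zhang (KPZ) equation [2],

$$\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\eta , \tag{1}$$

where $h$ is the height above a $d$-dimensional substrate and $\eta$ is a white noise. On a lattice of $N=L^d$ sites with mean height $\bar h$, the squared width is

$$W^2=\frac1N\sum_i(h_i-\bar h)^2 . \tag{2}$$

In the stationary state $W\sim L^\alpha$, and the other exponents follow from $\alpha$ by scaling and tilt invariance.

Perturbation theory does not reach the strong coupling phase. Some field theoretical arguments make $\alpha$ vanish above $d=4$ [3], while simulations find no such threshold [4,5]. The formulas $1/(d+1)$ [6], $2/(d+3)$ [7] and $7/(4d+10)$ [5] have been conjectured for $\alpha$. The first was recently proposed as a lower bound, on the basis of a scaling hypothesis [8].

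The real space RG introduced in [9] and reviewed by Muñoz et al. [10] reproduces the numerical exponents well. Its large $d$ behavior was studied in [11,12] under two assumptions: the surface occupies only two layers, and the high sites are placed at random. The outcome was

$$\alpha\gtrsim\frac{1}{3(\ln2)^2}\,\frac1d . \tag{3}$$

It was argued, but not proved, that the approximation underestimates $\alpha$. To our knowledge (3) is still the best analytical estimate for the scheme. In this paper we remove both assumptions and triple the constant.

Let us first recall the scheme [9–12]. A cell is a periodic lattice of $\ell^d$ sites with integer heights, in which site $i$ grows by one unit at rate

$$1+x\sum_{j\sim i}(h_j-h_i)_+ . \tag{4}$$

Here $u_+=\max(u,0)$ and the sum has $D=2d$ terms, so bonds are double when $\ell=2$. Let $R(x,\ell)$ be the stationary mean of $W^2$. A change of scale by a factor $b$ sends $x$ to $x'$ according to

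$$1+cR(x,b^2)=[1+cR(x',b)]\,[1+cR(x,b)] . \tag{5}$$

The standard choice is $b=2$, $c=4$. The finite fixed points $x^*$ are the zeros of

$$G(x)=R(x,b^2)-2R(x,b)-cR(x,b)^2 , \tag{6}$$

and their exponent is

$$\alpha=\tfrac12\log_b[1+cR(x^*,b)]=\tfrac14\log_b[1+cR(x^*,b^2)] . \tag{7}$$

In this framework an upper critical dimension would appear as an attractive flat fixed point $x=\infty$. We prove the following two statements, for any fixed $c>0$.

**(A)** *Let $b=2$ and $d\ge1$, or $b\ge2$ and $d\ge3$. There is a fixed point $0<x^*<\infty$, with $\alpha>0$. The flat fixed point is repulsive: for all large $x$, Eq. (5) forces $R(x',b)/R(x,b)$ to exceed a constant larger than one.*

**(B)** *Let $b=2$, and choose any finite fixed point in each dimension. Then*

$$\liminf_{d\to\infty}\,d\,\alpha\ \ge\ \frac{c}{4(\ln 2)^2}. \tag{8}$$

Table 1 compares (8) with earlier proposals.

| | Eq. (3) | Refs. [6,8] | Ref. [5] | Ref. [7] | Eq. (8) |
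|---|---|---|---|---|---|
| $d\alpha$ as $d\to\infty$ | $\gtrsim0.694$ | $1$ | $1.75$ | $2$ | $\ge2.081$ |

*Table 1. Large $d$ behavior of $\alpha$. The first and last entries refer to the RG with $b=2$, $c=4$. The others are conjectures for the KPZ class.*

The factor three has a simple origin. In the two-layer approximation a new layer cannot start until the last hole of the previous one is filled. This gives $R(x,4)\simeq1/(\ln x+\ln N)$ with $N=4^d$, and $x^*$ is of order $2^d$. We shall show that the true dynamics does not wait for these holes, so the term $\ln N$ is absent.

We begin with exact relations valid for any cell. Put $\epsilon=1/x$ and rescale time, so that the rates become

$$r_i=\epsilon+\sum_{j\sim i}(h_j-h_i)_+ .$$

Let $\mathcal L$ be the generator, and identify configurations that differ by a constant. Define the depths $z_i=\max h-h_i$, their sum $Z$, the range $\Delta=\max_i z_i$, and the number $n_{\rm top}$ of highest sites. The total lateral rate is

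$$\Gamma=\sum_{\rm bonds}|h_i-h_j|\ \ge\ \Delta\ \ge\ Z/N .$$

Growth at a highest site has total rate $\epsilon n_{\rm top}$ and raises $Z$ by $N-1$. Any other event lowers $Z$ by one. Hence, for every $a>0$,

$$\mathcal Le^{aZ}\le e^{aZ}\left[\epsilon N(e^{aN}-1)-(1-e^{-a})Z/N\right]\le C-e^{aZ},$$

where $C$ is uniform for bounded $\epsilon$. The chain is irreducible, so by the Foster-Lyapunov criterion [13] it has a unique stationary law $\langle\cdot\rangle$, with $\langle e^{aZ}\rangle\le C$. In particular $\langle\mathcal Lf\rangle=0$ for all functions of the shape used below.

The same bound shows that $R$ is continuous in $x$. Indeed, it gives tightness and uniform integrability, and any limit of stationary laws solves the limiting balance equations.

From $\langle\mathcal LZ\rangle=0$, the growth velocity $v=\langle r_i\rangle$ satisfies

$$v=\epsilon+\langle\Gamma\rangle/N=\epsilon\langle n_{\rm top}\rangle . \tag{9}$$

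We also use the spectral gap $\Lambda=4\sin^2(\pi/\ell)\ge16/\ell^2$ of the lattice Laplacian, for which $\sum_{\rm bonds}(h_i-h_j)^2\ge\Lambda NW^2$. Applied to an indicator function, this shows that a set of $m$ sites has at least $s_m=\Lambda m(N-m)/N$ boundary bonds. Set

$$\theta_m=\sum_{k=1}^{m}\frac1{s_k},\qquad \theta=\theta_{N-1}=\frac2\Lambda\sum_{k=1}^{N-1}\frac1k .$$

For $\ell=2$ and $\ell=4$ one has $\theta\le2d$.

Four test functions now give the inequalities

$$v\le\frac{D+\epsilon(e^\mu-1)}{\mu}\qquad\text{for all }\mu>0, \tag{10}$$

$$R\ge\frac{(1-1/N)\,v}{(1+\sqrt2)D}\ge\frac{v}{5D}, \tag{11}$$

$$\Lambda R\le\epsilon\left[N-1+2N^2(v-\epsilon)\right], \tag{12}$$

$$v\ge\frac{N\epsilon}{1+N\epsilon\theta},\qquad\text{and}\quad R\le4N\epsilon\theta\quad\text{if } N\epsilon\theta\le\tfrac18 . \tag{13}$$

For (10), which is a standard first moment bound, take $F=\ln\sum_ie^{\mu h_i}$. Since $F-\mu\bar h$ depends only on the shape, $\langle\mathcal LF\rangle=\mu v$. The inequalities $\ln(1+u)\le u$ and $k(e^\mu-1)\le e^{\mu k}$, the latter with $k=h_j-h_i\ge1$, give $\mathcal LF\le\epsilon(e^\mu-1)+D$.

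For (11), put $u_i=h_i-\bar h$. Growth at $i$ changes $NW^2$ by $2u_i+1-1/N$. If $u_-\le u_+$ denote the values at the two ends of a bond, stationarity gives

$$(N-1)v=2\Big\langle\sum_{\rm bonds}(u_-^2-u_-u_+)\Big\rangle .$$

Now use $2(u_-^2-u_-u_+)\le(1+\sqrt2)(u_-^2+u_+^2)$.

For (12), take $\sum_iz_i^2$. Growth at a highest site raises it by $2Z+N-1$, and growth at any other site $i$ lowers it by $2z_i-1$. At the lower end $i$ of a step, $2z_i-1\ge h_j-h_i$. The mean rate of decrease is therefore at least $\Lambda NR$, and so $\Lambda R\le\epsilon(2\langle Z\rangle+N-1)$. Finally $\langle Z\rangle\le N\langle\Gamma\rangle=N^2(v-\epsilon)$.

For (13), let $m$ be the number of lowest sites. Put $\Phi=(\Delta-1)\theta+\theta_m$ if $\Delta\ge1$, and $\Phi=0$ on the flat surface. Growth at a highest site raises $\Phi$ by $\theta$. If $\Delta\ge1$, the lowest sites grow at total rate at least $s_m$, and each such event lowers $\Phi$ by at least $1/s_m$. No other event changes $\Phi$.

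Thus $\mathcal L\Phi\le\theta\epsilon n_{\rm top}-\mathbf 1_{\Delta\ge1}$, whence $P(\Delta\ge1)\le\theta v$. Combined with $v\ge N\epsilon P(\Delta=0)$, this is the first bound. Similarly, since $s_m\theta\ge1$,

$$\mathcal Le^{\Phi/\theta}\le e^{\Phi/\theta}\left[2N\epsilon-\mathbf 1_{\Delta\ge1}/(2\theta)\right].$$

For $N\epsilon\theta\le1/8$ this yields $\langle e^{\Phi/\theta}\mathbf 1_{\Delta\ge1}\rangle\le8N\epsilon\theta$. The second bound follows from $W^2\le\Delta^2/4\le(1+\Phi/\theta)^2/4\le e^{\Phi/\theta}/2$.

We can now prove (A). Let first $\epsilon\to\infty$. Equation (10) with $\mu=\epsilon^{-1/2}$ gives $v-\epsilon=O(\epsilon^{1/2})$, so $R(x,b^2)=O(\epsilon^{3/2})$ by (12). On the other hand $R(x,b)\ge\epsilon/(5D)$ by (11). Hence $G<0$ for small $x$.

Let next $\epsilon\to0$. Then $v/(N\epsilon)\to1$ by (9) and (13), and (11) and (12) give

$$\liminf_{x\to\infty}xR(x,b^2)\ge\frac{b^{2d}-1}{2(1+\sqrt2)d},\qquad \limsup_{x\to\infty}xR(x,b)\le\frac{b^d-1}{\Lambda},$$

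where $\Lambda$ refers to the small cell. The first bound exceeds twice the second when

$$b^d+1>4(1+\sqrt2)\,d/\Lambda .$$

For $b=2$ this reads $2^d+1>(1+\sqrt2)d$, which holds for all $d\ge1$. For $d\ge3$ it follows from $\Lambda\ge16/b^2$ and $b^{d-2}\ge2^{d-2}>(1+\sqrt2)d/4$.

In these cases $\liminf R(x,b^2)/R(x,b)>2$ and $R(x,b)\to0$. By (5) the flat fixed point is repulsive. Moreover $G>0$ for large $x$, so by continuity $G$ has a zero. There $\alpha>0$ by (7) and (11). This proves (A).

The same inequalities bound the fixed points for $b=2$ and large $d$. Suppose $x\ge d^42^d$. Then (13) gives $R(x,2)\le8d\,2^d\epsilon\le8d^{-3}$, while (11) and (13) give

$$R(x,4)\ge\min\left\{\frac{4^d\epsilon}{20d},\ \frac1{40d^2}\right\}.$$

For large $d$ these bounds imply $G(x)>0$. Therefore

$$x^*<d^42^d . \tag{14}$$

We turn to the large cell. A ring of four sites is a square, so the periodic lattice $4^d$ is the hypercube $\{0,1\}^D$. We shall prove that on this hypercube, for any $0<\kappa_0<2/5$,

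$$\limsup_{D\to\infty}\frac{\ln x}{D}\le\kappa_0\quad\Longrightarrow\quad\liminf_{D\to\infty}DR\ge\frac1{\kappa_0}. \tag{15}$$

By (14) we may take $\kappa_0=(\ln2)/2\approx0.347$ at any fixed point. Then $R(x^*,4)\ge(1-o(1))/(d\ln2)$, and (7) gives (B).

The proof of (15) needs an estimate on the growth of a single island among holes. Remove from $\{0,1\}^n$ a set $H$ of density at most $1/(10n)$. Give the remaining bonds independent exponential passage times of mean one. For a uniformly random site $i$, let $C_i$ be the set of sites within passage time $s\le2/5$ of $i$, with $C_i$ empty if $i\in H$. This is the cluster of Richardson's growth model. We claim that for large $n$

$$E|C_i|\ge c_1e^{ns},\qquad E|C_i|^2\le2e^{2ns}, \tag{16}$$

where $c_1>0$ is an absolute constant. We use Durrett's comparison with a branching process, presented by Fill and Pemantle [14], and Martinsson's method of counting uncontested particles [15].

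Start with one particle at $i$. Particles do not move, and each one gives birth on each neighboring site at rate one. Discard, together with its descendants, any particle born in $H$ or on a site held by a retained particle. The retained particles then have the law of $C_i$. The full population is a Yule process of rate $n$, which proves the second bound in (16).

If $B$ is the adjacency matrix, a particle at $y$ produces after time $t$ a mean population $e^{tB}(y,y')$ at $y'$. An ancestral line consists of sites $y_0,\dots,y_k$ and birth times $0=t_0<\dots<t_k\le s$. The mean measure of such lines is $e^{ns}$ times the law of a simple random walk of rate $n$, started uniformly.

Given a line, the side families born from its members form a Poisson process. The number of families occupying some $y_q$ at time $t_q$ is therefore Poisson, with mean at most

$$J=\sum_{p<q}e^{(t_q-t_p)B}(y_p,y_q).$$

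If there is no such family, and the line avoids itself and $H$, its last particle is retained. Hence

$$E|C_i|\ge e^{ns}\,E\left[e^{-J};\ \text{the walk avoids itself and }H\right].$$

The walk meets $H$ with probability at most $(1+ns)/(10n)\le0.05$. Its return probability is $1/n$ after two steps, at most $3/n^2$ after four, and at most $15/n^3$ after six or more. So it intersects itself with probability at most $s+O(1/n)\le0.41$.

Finally, $e^{tB}(y,y)=\cosh^nt$. Summing over pairs of birth times gives

$$EJ\le(1+ns)\int_0^se^{-nt}\,n\tanh(2t)\cosh^n(2t)\,dt\le(1+ns)\int_0^\infty2nt\,e^{-nt/5}\,dt\le21 .$$

Here we used $\cosh2t\le e^{2t^2}\le e^{4t/5}$ for $t\le2/5$. Thus $P(J>210)\le0.1$, and (16) holds with $c_1=0.4\,e^{-210}$.

We now prove (15). If $\liminf DR$ is infinite there is nothing to show. Otherwise, pass to a subsequence that realizes the lower limit and on which $DR\le K$. By (11), $\epsilon\le v\le5K$. We may therefore also assume that $(\ln x)/D\to\kappa\in[0,\kappa_0]$.

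Fix $\delta>0$ with $\tau=\kappa+3\delta\le2/5$, and follow the stationary process during $[0,\tau]$. Below, "with high probability" means with probability tending to one as $D\to\infty$. The argument has five steps.

(i) *At a fixed time the surface is almost flat.* Let $\hat h$ be the integer nearest to $\bar h$, with ties rounded up, and put $\zeta=(\ln D)/D$. Since the heights are integers,

$$\frac1N\sum_i|h_i-\hat h|\le\frac1N\sum_i(h_i-\hat h)^2\le4W^2 .$$

Call the surface *level* when the left side is at most $\zeta$. By Markov's inequality it is level at both times $0$ and $\tau$ with probability at least $1-8K/\ln D$. We fix the origin of heights by $\hat h(0)=0$.

(ii) *Holes soon become too rare to hinder growth.* The quantity $Y=N^{-1}\sum_i(-h_i)_+$ never increases, and $Y(0)\le\zeta$ for a level start. We use the edge isoperimetric inequality [16]: any subset $S$ of the hypercube has at least $|S|\log_2(N/|S|)$ boundary bonds.

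Apply it to the sets $\{h<k\}$ with $k\le0$, whose sizes add up to $NY$. It shows that $NY$ drops by one at a rate of at least $NY\log_2(1/\zeta)\ge\frac12NY\ln D$. Hence, for a level start,

$$EY(\delta)\le\zeta D^{-\delta/2}=o(1/D).$$

With high probability, then, the set $H=\{h(\delta)<0\}$ has density at most $1/(20D)$.

(iii) *The next layer covers a finite fraction by time $\tau$.* Condition on such a configuration at time $\delta$. Split the hypercube into parallel subcubes of dimension $n=D-\lfloor\sqrt D\rfloor$. In at least half of them $H$ has density at most $1/(10n)$.

In each of these subcubes run an auxiliary growing set, empty at time $\delta$. A site outside $H$ joins it at rate $\epsilon$ plus the number of its neighbors already in that set. The auxiliary sets are independent. They can be coupled to lie inside $A=\{h\ge1\}$, because a site of height zero grows at rate at least $\epsilon$ plus its number of neighbors in $A$.

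In the passage time representation, site $i$ has joined by time $\tau$ if some site of $C_i$, with $s=\kappa+\delta$, nucleates during $[\delta,2\delta]$. Given $C_i$, this has probability $1-e^{-\epsilon\delta|C_i|}$. By (16) and the Paley-Zygmund inequality, $|C_i|\ge c_1e^{ns}/2$ with probability at least $c_1^2/8$. Also

$$\epsilon e^{ns}=e^{(\delta+o(1))D}\to\infty .$$

Each auxiliary set thus has mean density at least $c_1^2/10$ in its subcube. By the law of large numbers over the subcubes, $A$ has density at least $c_1^2/30$ at time $\tau$ with high probability.

(iv) *Usually exactly one layer is added.* A level surface with this density of positive heights has $\hat h\ge1$. So the event $\mathcal E$ that the surface is level at $0$ and $\tau$, with $\hat h(\tau)\ge1$, has high probability. On $\mathcal E$ the mean height advances by at least $(1-2\zeta)\hat h(\tau)$, and it never decreases in any case. Therefore

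$$v\tau\ge1+P(\mathcal E,\ \hat h(\tau)\ge2)-o(1). \tag{17}$$

Since $v\le5K$ and $\delta$ can be arbitrarily small, $\kappa>0$. In particular $\epsilon\to0$. Taking $e^\mu=1+x$ in (10), we get

$$v\le\frac{D+1}{\ln(1+x)}\to\frac1\kappa . \tag{18}$$

By (17) and (18), the event $\mathcal E_1=\mathcal E\cap\{\hat h(\tau)=1\}$ has probability at least $1-3\delta/\kappa-o(1)$. Heights only increase, so on $\mathcal E_1$

$$X(t)=\frac1N\sum_i\left[(-h_i)_++(h_i-1)_+\right]\le2\zeta\qquad\text{for all }t\le\tau .$$

(v) *Each layer contributes a minimum amount to the width.* Let $\rho$ be the density of $A$. Let $a_i$ be the fraction of the neighbors of $i$ that lie in $A$, and put $w=N^{-1}\sum_{i\notin A}a_i$. Then $0\le w\le\rho$. Also $W^2\ge\rho(1-\rho)$, because the indicator of $A$ is a 1-Lipschitz function of the height.

The random placement assumption of [11] amounts to $w=\rho(1-\rho)$. We replace it by an inequality for the function

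$$\Psi=f(\rho)+g(\rho)\,w,\qquad g(\rho)=\sum_{k\ge2}\frac{(1-\rho)^{k-2}}k,\qquad f(\rho)=\int_0^\rho(2-g),$$

with $\Psi=0$ at $\rho=0$. Summing the series gives $g=(\rho-1-\ln\rho)/(1-\rho)^2$, so that

$$f'+g=2,\qquad \frac{2g}{1-\rho}-g'=\frac1{\rho(1-\rho)} . \tag{19}$$

Moreover $\int_0^1g=1$ and $0\le\rho g\le1/2$. It follows that $-1\le\Psi\le3$. It also follows that $\Psi\to0$ as $\rho\to0$, and that $\Psi\ge f(\rho)\to1$ as $\rho\to1$.

When site $i$ enters $A$, $\rho$ changes by $1/N$ and $w$ by $(1-2a_i)/N$. Write the rate of this event as $D\tilde a_i$. Then $\tilde a_i=0$ if $h_i<0$, and

$$\tilde a_i=a_i+\frac1D\Big[\epsilon+\sum_{j\sim i}(h_j-1)_+\Big]\qquad\text{if }h_i=0 .$$

Hence $N^{-1}\sum_{i\notin A}|\tilde a_i-a_i|\le\epsilon+X$.

Fix a small $\gamma>0$. Uniformly for $\gamma\le\rho\le1-\gamma$ and $X\le2\zeta$, a Taylor expansion gives

$$\frac{\mathcal L\Psi}{D}=(f'+g)\,w+g'w^2-\frac{2g}{N}\sum_{i\notin A}a_i^2+o(1).$$

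By the Cauchy-Schwarz inequality, $N^{-1}\sum_{i\notin A}a_i^2\ge w^2/(1-\rho)$. Using (19), we obtain

$$\frac{\mathcal L\Psi}D\le2w-\frac{w^2}{\rho(1-\rho)}+o(1)\le\rho(1-\rho)+o(1)\le(1+o(1))\,W^2 . \tag{20}$$

The last inequality uses $\rho(1-\rho)\ge\gamma(1-\gamma)$.

Let $\sigma'$ be the first time at which $\rho\ge1-\gamma$ or $X>2\zeta$, capped at $\tau$. Let $\sigma$ be the first time at which $\rho\ge\gamma$, capped at $\sigma'$. Then (20) holds on $[\sigma,\sigma')$, and Dynkin's formula with stationarity gives

$$E[\Psi(\sigma')-\Psi(\sigma)]\le(1+o(1))\,D\tau R .$$

On $\mathcal E_1$ we have $\rho(\sigma)\le\gamma+1/N$ and $\rho(\sigma')\ge1-\gamma$. There the increment of $\Psi$ is at least a quantity that tends to one as $\gamma\to0$. Outside $\mathcal E_1$ it is at least $-4$. Letting $D\to\infty$ and then $\gamma\to0$, we find

$$(\kappa+3\delta)\,\liminf DR\ \ge\ 1-15\,\delta/\kappa .$$

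As $\delta\to0$ this gives $\liminf DR\ge1/\kappa\ge1/\kappa_0$. The proof of (15), and with it that of (B), is complete.

We expect (8) to be an equality. By (9) and the inequality in (18), half the mean height difference across a bond is at most $(1+1/D)/\ln(1+x)$. This matches the lower bound (15) on $R$, which is half the mean squared difference between two independent sites. A matching upper bound would require showing that distant sites differ no more than neighbors do, and that differences larger than one are negligible. We have not proved this. Nor have we proved that the finite fixed point is unique or attractive, although (B) holds for every fixed point regardless of its stability.

In summary, the absence of an upper critical dimension is an exact property of this RG scheme for every cell size. For the standard cells, the asymptotic lower bound on its exponent is three times the previous estimate. The Monte Carlo values of $d\alpha$ reported in [10] rise from $0.50$ at $d=1$ to $1.20$ at $d=8$, and by (8) the lower limit of this sequence is at least $2.08$. At large $d$ the scheme is therefore incompatible with all three formulas of [5–7], despite its numerical closeness to some of them in low dimensions.
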